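\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfw{{\mathbf w}} \def\bfx{{\mathbf x}} \def\bfy{{\mathbf y}}
\def\bfz{{\mathbf z}}
\def\dbN{{\mathbb N}} \def\dbZ{{\mathbb Z}}
\def\alp{{\alpha}} \def\bfalp{{\boldsymbol \alpha}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Independent shifts and a missing slice]{Independent shifts and\\
Vinogradov systems with a slice off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandes and Wooley proved that when $k\ge 3$ and $s\le (k^2-1)/2$, the equations
$$x_1^j+\ldots +x_s^j=y_1^j+\ldots +y_s^j\quad (2\le j\le k)$$
have $O(X^{s+\eps})$ solutions in positive integers not exceeding $X$. We give a
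short deduction of this result from Vinogradov's mean value theorem. It rests on the
fact that any $k$ values of a random polynomial of degree $k-1$, taken at distinct
integers, are independent modulo $1$. The same argument recovers their estimates
for systems lacking an equation of higher degree, and in a longer range.
\end{abstract}
\maketitle

\section{Introduction}
When an equation other than that of top degree is deleted from Vinogradov's system,
translation invariance is lost, and sharp estimates become harder to obtain. Given
natural numbers $r$, $s$ and $k$ with $r<k$, write $I_{s,k,r}(X)$ for the number of
pairs $\bfx,\bfy\in ([1,X]\cap \dbZ)^s$ satisfying
\begin{equation}\label{1.1}
    \sum_{i=1}^s(x_i^j-y_i^j)=0\quad (1\le j\le k,\ j\ne r).
\end{equation}
The solutions with $\bfx=\bfy$ show that $I_{s,k,r}(X)\gg X^s$. Our purpose is to
give a simple proof of the following theorem of Brandes and Wooley
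\cite[Theorem 1.1]{BW2017}, which supplies an almost matching upper bound when it is
the linear equation that is absent.

\begin{theorem}\label{theorem1.1}
    Suppose that $k\ge 3$, and that $s$ is an integer with $1\le s\le (k^2-1)/2$.
    Then $I_{s,k,1}(X)\ll X^{s+\eps}$ for every $\eps>0$.
\end{theorem}

The case $k=3$ is due to Wooley \cite[Theorem 1.3]{Woo2015}, and we know of two
proofs for general $k$. Both average over shifts of the variables, and then apply
H\"older's inequality to separate Vinogradov's mean value from a moment of an
auxiliary exponential sum. It is the latter moment that absorbs the effort. In
\cite[\S\S3--6]{BW2017} it is estimated by constructing polynomial identities through
a consideration of transcendence degrees, sorting the solutions of a Diophantine
system in two stages, and applying the divisor bound. In recent work of Wooley
\cite{Woo2026a}, it is instead bounded by means of a two-dimensional analogue of
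Vinogradov's mean value theorem, available either from the decoupling theory of Guo
and Zorin-Kranich \cite{GZK2020} or from efficient congruencing in $\dbZ[t]$ modulo
$t^2$ \cite{Woo2026b}. This second deep input yields the optimal range
$s\le (k^2+k-2)/2$, which we do not recover. We show that for Theorem
\ref{theorem1.1}, the identities, the classification, the divisor bound and the
two-dimensional theory may all be replaced by the non-vanishing of a Vandermonde
determinant.

The one substantial result that we quote, common to both earlier proofs, is
Vinogradov's mean value theorem in its sharp form. This asserts that when
$d\in \dbN$, $Y\ge 1$ and $\eps>0$, one has
\begin{equation}\label{1.2}
    \int_{[0,1)^d}\biggl| \sum_{1\le x\le Y}e(\alp_1x+\ldots +\alp_dx^d)
    \biggr|^p\d\bfalp \ll Y^{p/2+\eps}\quad (0\le p\le d(d+1)),
\end{equation}
where $e(\theta)=e^{2\pi i\theta}$. The case $p=d(d+1)$ is classical for $d\le 2$,
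and is given by \cite[Theorem 1.1]{Woo2016} for $d=3$ and by
\cite[Theorem 1.1]{BDG2016} for $d\ge 4$. H\"older's inequality supplies all smaller
real exponents $p$. Some input of this kind is to be expected, since Theorem
\ref{theorem1.1} itself implies \eqref{1.2} with $d=k$ and $p=2s$. In the other
direction, summing over the possible values of the missing linear form and applying
\eqref{1.2} gives only $I_{s,k,1}(X)\ll X^{s+1+\eps}$. The problem is to save the
extra factor $X$.

Our argument applies with little change to every $r$.

\begin{theorem}\label{theorem1.2}
    Suppose that $k,m,r,s\in \dbN$ satisfy $r<k$, $2\le m\le r(k-r)+1$ and
    \begin{equation}\label{1.3}
        s\le \frac{k(k+1)}{2}-\frac{k(k+1)-r(r-1)}{2m}.
    \end{equation}
    Then $I_{s,k,r}(X)\ll X^{s+(r-1)(1-1/m)+\eps}$ for every $\eps>0$.
\end{theorem}

This estimate is obtained in \cite[Theorem 1.2]{BW2017} for even $m$ with
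$2\le m\le k-r+2$, and that theorem follows in full from the two above. Indeed, one
has $k-r+2\le r(k-r)+1$ when $r\ge 2$, so the only case not covered by Theorem
\ref{theorem1.2} is that in which $r=1$ and $m=k+1$ is even. Here \eqref{1.3} reads
$s\le k^2/2$, and since $k$ is odd, this is the range of Theorem \ref{theorem1.1}.
For fixed $r\ge 2$ and large $k$, the additional values of $m$ give
$I_{s,k,r}(X)\ll X^{s+r-1}$ for $s$ up to $k(k+1)/2-k/(2r)+O(1)$, in place of
$k(k+1)/2-k/2+O(1)$.

We describe the method in the case $r=1$. Each shift $z$ of the variables gives rise
to a Dirichlet kernel evaluated at $\alp_1+2\alp_2z+\ldots +k\alp_kz^{k-1}$. We make
no attempt to find cancellation between these kernels, and simply add their absolute
values. Each has maximum $O(X)$ and mean $O(\log X)$, and any $k$ of them are
independent as random variables on $[0,1)^k$. The $k$-th moment of their sum is
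therefore $O(X^{k+\eps})$, whatever the parity of $k$. This is exactly the moment
required, because
$$\Bigl( 1-\frac{1}{k}\Bigr) \frac{k(k+1)}{2}=\frac{k^2-1}{2}.$$

Several ingredients are borrowed. The shifting argument is Wooley's
\cite{Woo2012, Woo2015}, and we follow \cite[\S7]{BW2017} both in its formulation and
in the use of H\"older's inequality. The nearest precedent for our moment estimate is
the determinant argument sketched at the end of \cite[\S2]{BW2017}, which treats even
moments of order at most $k-r+1$. That sketch would suffice for Theorem
\ref{theorem1.1} when $k$ is even, but for odd $k$ it reaches only
$s\le (k^2-3)/2$. Odd moments of a non-negative auxiliary sum, built there from
Fej\'er kernels, are already used in \cite[\S\S2 and 3]{Woo2026a}. Finally, the
limited independence of the values of a random polynomial is a familiar device in
probability (see \cite{Jof1974} for the finite field version). Our contribution is
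the observation that this independence alone gives the full strength of Theorems
\ref{theorem1.1} and \ref{theorem1.2}.

The moment estimate is proved in \S2, and the theorems are deduced in \S3. We may
assume that $X$ is an integer with $X\ge 2$. Estimates involving $\eps$ are claimed
for all $\eps>0$, and implied constants are allowed to depend on $k$, $s$ and $\eps$.
As in \cite{BW2017}, the symbol $\oint$ denotes integration over $[0,1)^k$.

\section{A mean value of Dirichlet kernels}
Fix $r,s,k\in \dbN$ with $r<k$. For $z\in \dbZ$, let $\bfw(z)\in \dbZ^k$ be the
vector with coordinates
$$w_j(z)=0\quad (1\le j<r)\qquad \text{and}\qquad
w_j(z)=\binom{j}{r}z^{j-r}\quad (r\le j\le k).$$
We put
$$D(\theta)=\sum_{|h|\le sX^r}e(h\theta)\qquad \text{and}\qquad
G(\bfalp)=\sum_{z=1}^X|D(\bfalp\cdot \bfw(z))|.$$
Summing the geometric progression gives $D(\theta)\ll \min\{X^r,\|\theta\|^{-1}\}$,
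where $\|\theta\|$ is the distance from $\theta$ to $\dbZ$. Hence
\begin{equation}\label{2.1}
    \sup_\theta |D(\theta)|\ll X^r\qquad \text{and}\qquad
    \int_0^1|D(\theta)|\d\theta \ll \log X.
\end{equation}
The independence that we need takes the following form.

\begin{lemma}\label{lemma2.1}
    Let $z_1,\ldots ,z_n$ be distinct integers, with $1\le n\le k-r+1$. Then for
    every continuous function $\phi$ of period $1$, one has
    $$\oint \prod_{i=1}^n\phi(\bfalp\cdot \bfw(z_i))\d\bfalp
    =\biggl( \int_0^1\phi(\theta)\d\theta \biggr)^n.$$
\end{lemma}

\begin{proof}
The matrix $(w_j(z_i))$, with $1\le i\le n$ and $r\le j\le r+n-1$, is a non-singular
Vandermonde matrix whose columns have been multiplied by positive integers. Thus
$\bfw(z_1),\ldots ,\bfw(z_n)$ are linearly independent. It follows that
$$\oint \prod_{i=1}^ne(h_i\bfalp\cdot \bfw(z_i))\d\bfalp =0$$
whenever the integers $h_1,\ldots ,h_n$ are not all zero. On multiplying out, this
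proves the lemma when $\phi$ is a trigonometric polynomial. The general case follows
by uniform approximation.
\end{proof}

\begin{lemma}\label{lemma2.2}
    Let $m$ be an integer with $1\le m\le r(k-r)+1$. Then
    $$\oint G(\bfalp)^m\d\bfalp \ll X^{r(m-1)+1+\eps}.$$
\end{lemma}

\begin{proof}
We have
$$\oint G(\bfalp)^m\d\bfalp =\sum_{1\le z_1,\ldots ,z_m\le X}\oint \prod_{i=1}^m
|D(\bfalp\cdot \bfw(z_i))|\d\bfalp .$$
For $1\le d\le m$, there are $O(X^d)$ tuples $\bfz$ whose entries take precisely $d$
different values. Given such a tuple, put $n=\min\{d,k-r+1\}$. Keep $n$ factors
corresponding to distinct values $z_i$, and replace each of the others by its
supremum. By Lemma \ref{lemma2.1} with $\phi=|D|$, together with \eqref{2.1}, the
integral is $O(X^{r(m-n)}(\log X)^n)$. These tuples therefore contribute
$O(X^{d+r(m-n)+\eps})$ in all.

It remains to note that $d\le r(n-1)+1$. This is clear when $n=d$, and when $n=k-r+1$
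it follows from $d\le m\le r(k-r)+1$. Hence $d+r(m-n)\le r(m-1)+1$, as required.
\end{proof}

\section{The deduction of Theorems \ref{theorem1.1} and \ref{theorem1.2}}
We now connect $I_{s,k,r}(X)$ with $G(\bfalp)$ and the Weyl sum
$$f(\bfalp)=\sum_{1\le x\le 2X}e(\alp_1x+\ldots +\alp_kx^k).$$

\begin{lemma}\label{lemma3.1}
    One has
    $$I_{s,k,r}(X)\le X^{-1}\oint |f(\bfalp)|^{2s}G(\bfalp)\d\bfalp .$$
\end{lemma}

\begin{proof}
Fix an integer $z$ with $1\le z\le X$. Given a solution $\bfx,\bfy$ counted by
$I_{s,k,r}(X)$, put $u_i=x_i+z$, $v_i=y_i+z$ and $h=\sum_{i=1}^s(x_i^r-y_i^r)$. Then
\eqref{1.1} gives
$$\sum_{i=1}^s(u_i^j-v_i^j)=\sum_{l=1}^j\binom{j}{l}z^{j-l}\sum_{i=1}^s(x_i^l-y_i^l)
=hw_j(z)\quad (1\le j\le k).$$
Distinct pairs $\bfx,\bfy$ thus produce distinct solutions of the system
$$\sum_{i=1}^s(u_i^j-v_i^j)=hw_j(z)\quad (1\le j\le k),$$
with $1\le u_i,v_i\le 2X$ and $|h|\le sX^r$. Counting the latter by orthogonality,
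and noting that $D$ is even, we obtain
$$I_{s,k,r}(X)\le \oint |f(\bfalp)|^{2s}D(\bfalp\cdot \bfw(z))\d\bfalp
\le \oint |f(\bfalp)|^{2s}|D(\bfalp\cdot \bfw(z))|\d\bfalp .$$
The lemma follows on averaging over $z$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
Take $r=1$ and put $p=2sk/(k-1)$. The hypothesis $s\le (k^2-1)/2$ says precisely that
$p\le k(k+1)$. We apply Lemma \ref{lemma3.1} and H\"older's inequality, followed by
\eqref{1.2} and the case $m=k$ of Lemma \ref{lemma2.2}. This gives
\begin{align*}
    I_{s,k,1}(X)&\le X^{-1}\biggl( \oint |f(\bfalp)|^p\d\bfalp \biggr)^{1-1/k}
    \biggl( \oint G(\bfalp)^k\d\bfalp \biggr)^{1/k}\\
    &\ll X^{-1}(X^{p/2+\eps})^{1-1/k}(X^{k+\eps})^{1/k}=X^{s+\eps}.\qedhere
\end{align*}
\end{proof}

When $r\ge 2$, the function $G(\bfalp)$ does not involve $\alp_1,\ldots ,\alp_{r-1}$,
and integration over these variables provides a further saving.

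\begin{proof}[The proof of Theorem \ref{theorem1.2}]
The condition \eqref{1.3} is equivalent to the inequality
$2s\le (1-1/m)k(k+1)+r(r-1)/m$. We may therefore choose real numbers $p$ and $q$ with
$$2s=(1-1/m)p+q/m,\qquad 0\le p\le k(k+1),\qquad 0\le q\le r(r-1).$$
By Lemma \ref{lemma3.1} and H\"older's inequality,
\begin{equation}\label{3.1}
    I_{s,k,r}(X)\le X^{-1}\biggl( \oint |f(\bfalp)|^p\d\bfalp \biggr)^{1-1/m}
    \biggl( \oint |f(\bfalp)|^qG(\bfalp)^m\d\bfalp \biggr)^{1/m}.
\end{equation}

Suppose that $r\ge 2$. We claim that, uniformly in $\alp_r,\ldots ,\alp_k$, one has
\begin{equation}\label{3.2}
    \int_{[0,1)^{r-1}}|f(\bfalp)|^q\d\alp_1\cdots \d\alp_{r-1}\ll X^{q/2+\eps}.
\end{equation}
By H\"older's inequality, it is enough to treat the even exponent $q=r(r-1)$.
Orthogonality then expresses the integral as a sum of weights of modulus $1$ over the
solutions of a Vinogradov system of degree $r-1$. All these weights are equal to $1$
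when $\alp_r=\ldots =\alp_k=0$. The integral is consequently largest at this point,
where \eqref{3.2} is the case $d=r-1$ of \eqref{1.2}.

On integrating first over $\alp_1,\ldots ,\alp_{r-1}$, we deduce from \eqref{3.2} and
Lemma \ref{lemma2.2} that
$$\oint |f(\bfalp)|^qG(\bfalp)^m\d\bfalp \ll X^{q/2+r(m-1)+1+\eps}.$$
When $r=1$ we have $q=0$, and the same bound is given by Lemma \ref{lemma2.2} alone.
We insert this estimate into \eqref{3.1}, and apply \eqref{1.2} to the other integral,
to conclude that
\[
    I_{s,k,r}(X)\ll X^{s-1+(r(m-1)+1)/m+\eps}=X^{s+(r-1)(1-1/m)+\eps}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDG2016}
J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in
Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2)
\textbf{184} (2016), no. 2, 633--682.

\bibitem{BW2017}
J. Brandes and T. D. Wooley, \emph{Vinogradov systems with a slice off}, Mathematika
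\textbf{63} (2017), no. 3, 797--817.

\bibitem{GZK2020}
S. Guo and P. Zorin-Kranich, \emph{Decoupling for moment manifolds associated to
Arkhipov--Chubarikov--Karatsuba systems}, Adv. Math. \textbf{360} (2020), article
no. 106889, 56pp.

\bibitem{Jof1974}
A. Joffe, \emph{On a set of almost deterministic $k$-independent random variables},
Ann. Probability \textbf{2} (1974), no. 1, 161--162.

\bibitem{Woo2012}
T. D. Wooley, \emph{The asymptotic formula in Waring's problem}, Internat. Math. Res.
Notices (2012), no. 7, 1485--1504.

\bibitem{Woo2015}
T. D. Wooley, \emph{Rational solutions of pairs of diagonal equations, one cubic and
one quadratic}, Proc. London Math. Soc. (3) \textbf{110} (2015), no. 2, 325--356.

\bibitem{Woo2016}
T. D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value
theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\bibitem{Woo2026a}
T. D. Wooley, \emph{The main conjecture for a Vinogradov subsystem}, preprint (2026),
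arXiv:2610.05515.

\bibitem{Woo2026b}
T. D. Wooley, \emph{Efficient congruencing in $\mathbb Z[t]$ modulo $t^2$}, preprint
(2026), arXiv:2611.03487.

\end{thebibliography}
\end{document}
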